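\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\kg}{\mathfrak k}
\newcommand{\lgo}{\mathfrak l}
\newcommand{\mg}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\cg}{\mathfrak c}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\mca}{\mathcal M}
\newcommand{\rca}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\kf}{B}
\newcommand{\Rics}{\Ric^\star}
\newcommand{\scals}{\scal^\star}

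\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Blow-downs of homogeneous Ricci flows via a distance estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"ohm and Lafuente that every sequence
of blow-downs of an immortal homogeneous Ricci flow has a subsequence converging
to a homogeneous expanding soliton. The proof compares the energy of the flow
with the distance it travels in the space of invariant metrics.
\end{abstract}

\maketitle

The study of the long-time behavior of homogeneous Ricci flows began in
dimensions three and four \cite{IJ92}, \cite{IJL06}, where Lott identified the
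rescaled limits of immortal solutions as expanding solitons \cite{Lot07}.
Nilpotent Lie groups \cite{Lau11} and a class of solvable ones \cite{Arr13} came
next. The general statement is due to B\"ohm and Lafuente
\cite[Theorem 1]{BL18}, and our purpose is to give it a simpler proof.

\begin{mainthm}\label{thm_main}
Let $(M^n,g(t))_{t\ge0}$ be an immortal homogeneous Ricci flow and let
$s_k\to\infty$. Then a subsequence of the blow-downs $s_k^{-1}g(s_kt)$ converges
to a Ricci flow $(g_\infty(t))_{t>0}$ which is locally isometric to the
self-similar flow of a simply connected, globally homogeneous expanding Ricci
soliton.
\end{mainthm}

The soliton may be flat, and convergence has the same meaning as in \cite{BL18}.
If the injectivity radii of the metrics $s_k^{-1}g(s_k)$ are bounded below, it is
pointed smooth Cheeger--Gromov convergence. In general one first pulls the flows
back to a fixed ball by the exponential maps of these metrics. The smooth limit
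on that ball is the local geometry of the groupoid limit of \cite{Lot07}.

The proof in \cite{BL18} rests on a Lyapunov function for a gauged bracket flow,
obtained from the moment map stratification of real geometric invariant theory.
The main obstacle is \emph{algebraic collapse}: the Lie brackets of the rescaled
metrics may be unbounded although their curvatures are bounded. There it is
circumvented by blowing down a blow-down limit once more. Notice that this
produces the soliton along times $s_{l_k}t_k$ with $t_k\to\infty$, which need not
belong to the prescribed sequence. The argument below takes no second blow-down.

Let us describe it. We may assume that $M=G/H$ is simply connected and that the
flow lies in the space $\mca$ of $G$-invariant metrics. This space carries the
distance
\[
 \dist(g_0,g)=\tfrac12\Big(\sum_{i=1}^n(\log\lambda_i)^2\Big)^{1/2},
\]
where the $\lambda_i$ are the eigenvalues of $g$ with respect to $g_0$. Up to
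diffeomorphisms, the Ricci flow is the gradient flow of
$\frac12\scals=\frac12\tr\Rics$, where $\Rics$ is Heber's modified Ricci
curvature \cite{Heb98}. We say that a sequence $(g_k)$ in $\mca$ has
\emph{bounded geometry} if $\|\Rm\|+\|\nabla\Rm\|$ is uniformly bounded. A
\emph{local limit} of $(g_k)$ is the germ at $0$ of a smooth limit of pull-backs
of the $g_k$ by immersions of a ball around $0\in\RR^n$. All the Lie theory that
we need goes into the following statement, in which no flow appears.

\begin{mainthm}\label{thm_static}
There is a finite set $\rca\subset[0,\infty)$, containing $0$ and depending only
on $n$, with the following property. Let $g_0\in\mca$ and let
$(g_k)_{k\ge1}\subset\mca$ have bounded geometry. After passing to a subsequence,
there are $\rho\in\rca$ and $C>0$ such that:
\begin{itemize}
\item[(i)] $\dist(g_0,t\,g_k)\ge\rho\log t-C$ for all $k\ge1$ and all $t>0$.
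\item[(ii)] The limits $a=\lim\|\Rics(g_k)\|$ and $b=-\lim\scals(g_k)$ exist, are
finite, and satisfy $b\le2\rho a$.
\item[(iii)] If $a\ge\rho$ and $b=2a^2$, then every local limit of $(g_k)$ is
locally isometric to $\bar g(1)$, where $(\bar M,\bar g(t))_{t>0}$ is a simply
connected homogeneous Ricci flow with $\bar g(t)$ isometric to $t\,\bar g(1)$.
\end{itemize}
\end{mainthm}

Consider the flow as a curve in $\mca$, parametrized by $\log t$. By (i) it
escapes at least with speed $\rho$, while (ii) bounds its energy by that of a
geodesic of speed $\rho$, up to an error. Since the curvature is a semi-algebraic
function of the metric, the error turns out to be bounded. Hence the equality
case (iii) is approached in \emph{every} late time interval $[s,2s]$, and
Theorem~\ref{thm_main} follows.

The number $\rho$ comes from projecting a point onto a polyhedral cone, and
algebraic collapse is removed by a perturbation argument in linear algebra. We do
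not need the bracket flow and its gauges, the stratification theorem, the
determination of the stratum from the nilradical, equivariant Cheeger--Gromov
convergence, or the uniqueness theorem for incomplete locally homogeneous flows.
No result of \cite{BL18} is quoted. Like that paper, we rely on B\"ohm's Type-III
estimate \cite{Boh15} and on standard compactness theory. The one additional tool
is elementary semi-algebraic geometry \cite{BCR98}.

Several ideas are borrowed. The curvature estimate in Section~\ref{sec_curv} and
the treatment of its equality case are those of \cite{BL18}, rewritten for
filtrations; our endomorphism $D$ plays the role of their $\beta^+$.
Section~\ref{sec_filt} is an elementary version of Kempf's optimal flag
\cite{Kem78} and of the semistability of its graded object \cite{Kir84},
\cite{Nes84}, \cite{RR84}. The use of this theory for the Ricci curvature, and
the method of varying brackets, go back to Heber and Lauret \cite{Heb98},
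\cite{Lau10}, \cite{Lau12}. That collapsed metrics can be approximated by more
symmetric ones is a principle of Cheeger, Fukaya and Gromov \cite{CFG92}; for
compact homogeneous spaces see \cite{Ped19}, \cite{KP26}. That algebraic collapse
enlarges the isometry algebra of the limit was observed in \cite{BL18}.

Section~\ref{sec_brackets} fixes the notation. Sections~\ref{sec_filt} and
\ref{sec_curv} deal with filtrations and the curvature estimate they yield, and
Section~\ref{sec_collapse} with algebraic collapse. We prove
Theorem~\ref{thm_static} in Section~\ref{sec_dist} and Theorem~\ref{thm_main} in
Section~\ref{sec_conv}.


\section{Brackets and the modified Ricci curvature}\label{sec_brackets}

This section collects standard facts. Throughout, $M^n$ is simply connected,
$p\in M$, and $G$ is a simply connected Lie group acting transitively and almost
effectively on $M$ and preserving some metric. The stabilizer $H$ of $p$ is then
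connected. We regard $\mca$ as the cone of $H$-invariant scalar products on
$T_pM$. The distance $\dist$ is that of the Riemannian metric on $\mca$ in which
the tangent vector $2g(A\,\cdot,\cdot)$ at $g$ has length
$\|A\|=(\tr A^2)^{1/2}$.

The isotropy algebra $\hg$ acts faithfully and skew-symmetrically on $T_pM$. If
$\|Z\|$ is the Hilbert--Schmidt norm of the action of $Z\in\hg$, then $\ad Z$ is
also skew-symmetric on $(\hg,\|\cdot\|)$. Thus the Killing form of $\ggo$
satisfies
\begin{equation}\label{eq_killing}
 \kf(Z,Z)\le-\|Z\|^2,\qquad Z\in\hg .
\end{equation}
In particular, the $\kf$-orthogonal space $\mg$ of $\hg$ is an $\hg$-invariant
complement of $\hg$.

Given $g\in\mca$, an orthonormal frame at $p$ identifies $\mg\simeq T_pM$ with
$\RR^n$ and $\hg$ with a subalgebra $\kg\subset\sog(n)$. We obtain a Lie bracket
$\mu$ on the Euclidean space $\kg\oplus\RR^n$ for which $\kg$ acts in the
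standard way and $\kf(\kg,\RR^n)=0$.

\begin{definition}
A \emph{bracket} is a Lie bracket $\mu$ obtained in this way from a homogeneous
space, or a limit of such with fixed $\kg$. Its \emph{size} is
$|\mu|=\|\mu'\|+\|\mu''\|^{1/2}$, where $\mu'$ and $\mu''$ are the components of
$\mu|_{\RR^n\times\RR^n}$ in $\RR^n$ and in $\kg$.
\end{definition}

Replacing $g$ by $c^2g$ divides the size by $c$. For fixed $\kg$, brackets of
bounded size subconverge.

Define $f:M\to\RR$ by $f(x\cdot p)=-\log\det\Ad(x)$. Its derivative along the
Killing field of $W\in\ggo$ is the constant $-\tr\ad W$, and $df$ is
$G$-invariant. The \emph{modified Ricci endomorphism} is $\Rics=\Ric+\nabla^2f$.
The Hessian cancels the last term of the formula \cite[7.38]{Bes87} for the Ricci
curvature, and what remains is
\begin{equation}\label{eq_ric}
 \la\Rics X,X\ra=-\tfrac12\sum_{i,j}\la[X,e_i],e_j\ra^2
 +\tfrac14\sum_{i,j}\la[e_i,e_j],X\ra^2-\tfrac12\kf(X,X),
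\end{equation}
for $X\in\RR^n$ and any orthonormal basis $(e_i)$ of $\RR^n$. If $Ae_i=a_ie_i$
and $c_{ij}^l=\la[e_i,e_j],e_l\ra$, this gives
\begin{equation}\label{eq_ricA}
 \la\Rics,A\ra=\tfrac14\sum_{i,j,l}(a_l-a_i-a_j)(c_{ij}^l)^2
 -\tfrac12\sum_ia_i\kf(e_i,e_i).
\end{equation}
Taking $A=\Id$ gives a formula for $\scals$. Evaluating that formula in the
frames $(e^{-ra_i}e_i)$ and differentiating at $r=0$, we see that the derivative
of $\scals$ in the direction $2g(A\,\cdot,\cdot)$ is $-2\la\Rics,A\ra$.

For a curve of invariant metrics the vector fields $\nabla f$ are $G$-invariant.
Their time-dependent flow is therefore complete, commutes with $G$, and preserves
$df$. Pulling back by the flow of $\mp\nabla f$ turns invariant Ricci flows into
solutions of
\begin{equation}\label{eq_flow}
 \tfrac{d}{dt}\,g=-2g(\Rics\cdot\,,\cdot)
\end{equation}
and conversely. Along \eqref{eq_flow} we have
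\begin{equation}\label{eq_scal}
 \tfrac d{dt}\scals=2\|\Rics\|^2 .
\end{equation}

A bracket determines the local geometry through the \emph{exponential chart}
$\phi(X)=\exp(X)\cdot p$, $X\in\RR^n$. Let $\pr$ be the projection onto $\RR^n$
and set
\[
 J_X=\pr\circ\sum_{j\ge0}\frac{(-\ad_\mu X)^j}{(j+1)!}\Big|_{\RR^n}.
\]
The metric, the function $f$, and the Killing field of $W$ pull back under $\phi$
to
\[
 g_\mu=\la J_X\,\cdot,J_X\,\cdot\ra,\qquad f_\mu(X)=-\tr\ad_\mu X,\qquad
 X\mapsto J_X^{-1}\pr(e^{-\ad_\mu X}W).
\]
These expressions are analytic in $(\mu,X)$ for $X$ near $0$. By continuity, for
limit brackets too they realize $(\kg\oplus\RR^n,\mu)$ as an algebra of Killing
fields of $g_\mu$, transitive near $0$ and with isotropy $\kg$, and
\eqref{eq_ric} computes $\Rics_\mu=\Ric(g_\mu)+\nabla^2f_\mu$ at $0$.

We will use exponential charts of one sequence of metrics to study a nearby
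sequence. This is justified by the next lemma.

\begin{lemma}\label{lem_C2}
Let $h_k$ be smooth metrics on a ball around $0\in\RR^n$, with
$\|\Rm\|+\|\nabla\Rm\|$ uniformly bounded, which converge uniformly to a smooth
metric $h$. Let $f_k$ be smooth functions converging in $C^1$ to $f_\infty$, with
each $\Delta_{h_k}f_k$ constant. Then, along a subsequence, there are embeddings
$\psi_k$ of a fixed neighborhood of $0$, with $\psi_k(0)=0$, such that
$\psi_k^*(h_k,f_k)\to(h,f_\infty)$ in $C^2$.
\end{lemma}

\begin{proof}
A curvature bound and a lower volume bound on a relatively compact ball bound the
injectivity radius at its center from below \cite{CGT82}. Hence there are
uniformly bi-Lipschitz harmonic charts $x_k$ of a fixed size, centered at $0$, in
which $h_k$ is bounded in $C^{2,\alpha}$ \cite[Ch.~10]{Pet06}. Integration
against a bump function shows that the constants $\Delta_{h_k}f_k$ are bounded.
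By the Schauder estimates $f_k$ is also locally bounded in $C^{2,\alpha}$ in
these charts. Along a subsequence, $(x_k)_*(h_k,f_k)\to(h',f')$ in $C^2$ near
$0$, and $x_k$ converges uniformly to a locally distance preserving map $x$ from
$h$ to $h'$ with $f'\circ x=f_\infty$. The components of $x$ are weakly
$h$-harmonic, hence smooth. So $x^*h'=h$, and we take $\psi_k=x_k^{-1}\circ x$.
\end{proof}


\section{The optimal filtration of a Lie algebra}\label{sec_filt}

We now attach weights to a real Lie algebra $\lgo$ of dimension $N$. They are our
substitute for the stratum label.

\begin{definition}
A basis $v_1,\dots,v_N$ of $\lgo$ with structure constants $c_{ij}^l$, together
with real weights $d_1,\dots,d_N$, is \emph{admissible} if
\begin{equation}\label{eq_adm}
 d_l\ge d_i+d_j\quad\text{whenever }c_{ij}^l\ne0 .
\end{equation}
Its \emph{filtration} is the family $F^r=\operatorname{span}\{v_i:d_i\ge r\}$,
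$r\in\RR$. The filtration is \emph{optimal} if $\sum_i(\frac12-d_i)^2$ is minimal
among all admissible weighted bases.
\end{definition}

Condition \eqref{eq_adm} says that $[F^r,F^s]\subset F^{r+s}$, so it holds for
every basis adapted to the filtration. If all weights are non-negative, then
$\ad X\ad Y$ is nilpotent for $X\in F^r$, $r>0$, and $Y\in\lgo=F^0$. In that case
\begin{equation}\label{eq_kernel}
 \kf(F^r,\lgo)=0\qquad\text{for all }r>0 .
\end{equation}

Fix a background scalar product on $\lgo$, and let $\omega_r$ be a unit vector in
the top exterior power of $F^r$, with $\omega_r=1$ if $F^r=0$. For any scalar
product $q$ on $\lgo$ put
\[
 \Lambda(q)=\tfrac12\log|\omega_0|_q-\int_0^\infty\log|\omega_r|_q\,dr .
\]

\begin{proposition}\label{prop_filt}
There is a unique optimal filtration of $\lgo$, and for given $N$ only finitely
many weight vectors occur in this way. The optimal filtration has the following
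properties.
\begin{itemize}
\item[(a)] $d_i\ge0$ for all $i$, and $\sum d_i=2\sum d_i^2$.
\item[(b)] For each $C>0$, the function $\Lambda$ is bounded below on the set of
scalar products $q$ with $|[X,Y]|_q\le C|X|_q|Y|_q$ for all $X,Y\in\lgo$.
\end{itemize}
\end{proposition}

\begin{proof}
For a fixed basis, \eqref{eq_adm} defines a closed convex polyhedral cone in
$\RR^N$, which has a unique point nearest to $(\frac12,\dots,\frac12)$. The cone
depends only on which structure constants vanish, so there are finitely many
cones. This proves existence and finiteness. Any two filtrations of a vector
space have a common adapted basis. If both are optimal, both weight vectors are
the nearest point of the cone of that basis, so the filtrations agree.

(a) By uniqueness each $F^r$ is invariant under automorphisms, hence an ideal.
Thus $c_{ij}^l\neq0$ also implies $d_l\ge\max(d_i,d_j)$, and so the weights
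$\max(d_i,0)$ are admissible. By minimality, $d_i\ge0$. The multiples $td$,
$t>0$, are admissible as well, which gives $\sum(\frac12-d_i)d_i=0$.

(b) Suppose that $\Lambda(q_k)\to-\infty$ within the given set. Identify
$F^r/F^{>r}$ with the background orthogonal complement of $F^{>r}$ in $F^r$. In
each of these spaces choose a background orthonormal basis which is orthogonal
for the quotient scalar product induced by $q_k$. Together these form an adapted
basis $(v_i(k))$ of $\lgo$. If $e^{\ell_i(k)}$ are the quotient lengths, then
\[
 \Lambda(q_k)=\sum_i(\tfrac12-d_i)\,\ell_i(k).
\]
Along a subsequence the bases converge to an adapted basis, with structure
constants $c_{ij}^l=\lim c_{ij}^l(k)$. Let $I$ be the set of triples with
$c_{ij}^l\ne0$ and $d_l=d_i+d_j$. For such a triple, the coefficient
$c_{ij}^l(k)$ does not change if $v_i(k)$ and $v_j(k)$ are replaced by the
$q_k$-shortest representatives of their classes. Hence
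$|c_{ij}^l(k)|\,e^{\ell_l(k)}\le Ce^{\ell_i(k)+\ell_j(k)}$, and
$\ell_i(k)+\ell_j(k)-\ell_l(k)$ is bounded below.

Now $d$ is the nearest point of the cone of the limit basis, and $I$ is the set
of active constraints. By Farkas' lemma there are $\kappa_{ijl}\ge0$ with
\[
 \sum_i(\tfrac12-d_i)\,x_i=\sum_{(i,j,l)\in I}\kappa_{ijl}\,(x_i+x_j-x_l)
 \qquad\text{for all }x\in\RR^N.
\]
Taking $x=\ell(k)$ shows that $\Lambda(q_k)$ is bounded below, a contradiction.
\end{proof}


\section{The curvature estimate}\label{sec_curv}

A filtration with non-negative weights bounds the modified Ricci curvature from
one side, and solitons appear in the case of equality.

\begin{proposition}\label{prop_curv}
Let $\mu$ be a bracket on $\kg\oplus\RR^n$, and let $D\ge0$ be a symmetric
endomorphism of this space with $D\kg=0$. Suppose that an orthonormal eigenbasis
of $D$, weighted by the eigenvalues, is admissible. Then
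$\la\Rics_\mu,D\ra\ge0$.

If equality holds and $\Rics_\mu=D-\frac12\Id$ on $\RR^n$, then $g_\mu$ is
locally isometric to $\bar g(1)$, for a simply connected homogeneous Ricci flow
$(\bar M,\bar g(t))_{t>0}$ with $\bar g(t)$ isometric to $t\,\bar g(1)$.
\end{proposition}

\begin{proof}
Choose the eigenbasis $(v_i)$ as a union of bases of $\kg$ and $\RR^n$, and put
$A=D$ in \eqref{eq_ricA}. The terms of the first sum are non-negative by
\eqref{eq_adm}, and those of the second vanish by \eqref{eq_kernel}. This proves
the inequality.

Assume equality and let $d_l>d_i+d_j$, so that $v_l\in\RR^n$. If
$v_i,v_j\in\RR^n$, then $c_{ij}^l=0$ by \eqref{eq_ricA}. If, say, $v_i\in\kg$,
then $c_{ij}^l=-c_{il}^j=0$ by \eqref{eq_adm}. Hence $D$ is a derivation.

Assume also that $\Rics_\mu=D-\frac12\Id$. Let $L$ be the simply connected group
of $\mu$ and $K$ the connected subgroup with Lie algebra $\kg$. We claim that $K$
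is closed. Otherwise the Lie algebra of $\overline K$ contains a unit vector
$X\in\RR^n$. The automorphisms of $L$ generated by $D$ fix $K$ pointwise, hence
also $\overline K$. So $DX=0$ and $\la\Rics_\mu X,X\ra=-\frac12$. On the other
hand, $\Ad(\overline K)$ acts orthogonally and preserves $\kg$ and $\RR^n$. Thus
$\ad X$ is skew-symmetric and $[X,\kg]\subset\kg\cap\RR^n=0$. The first and last
terms in \eqref{eq_ric} cancel, so $\la\Rics_\mu X,X\ra\ge0$, a contradiction.

Therefore $\bar M=L/K$ is a simply connected homogeneous space, with an invariant
metric $\bar g$ whose bracket is $\mu$. The metrics
$t\,\bar g(t^{-D}\cdot\,,t^{-D}\cdot)$, $t>0$, are pull-backs of $t\bar g$ by
automorphisms. Their modified Ricci endomorphisms are $t^{-1}(D-\frac12\Id)$, so
they solve \eqref{eq_flow}. The corresponding Ricci flow is the required one.
\end{proof}


\section{Removing algebraic collapse}\label{sec_collapse}

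In this section we make the brackets of a sequence of bounded geometry converge,
by changing the metrics slightly and enlarging the group. It will be important
that the larger Lie algebra does not depend on $k$, although its action does.

\begin{proposition}\label{prop_sym}
Let $(g_k)\subset\mca$ have bounded geometry. After passing to a subsequence,
there are metrics $\hat g_k\in\mca$ with $\dist(g_k,\hat g_k)\to0$,
$\hat g_k$-orthonormal frames at $p$, and a Lie algebra $\lgo\supset\ggo$ with
$[\lgo,\lgo]\subset\ggo$, such that the following hold.
\begin{itemize}
\item[(a)] For each $k$ the simply connected group $L$ of $\lgo$ acts almost
effectively and isometrically on $(M,\hat g_k)$, with $\ggo$ acting as before.
\item[(b)] The isotropy algebra $\hg_k\subset\lgo$ at $p$ has a basis
$Z_{k,1},\dots,Z_{k,m}$ whose matrices in the $k$-th frame do not depend on $k$.
The first $\dim\hg$ of these vectors are a fixed basis of $\hg$, and the others
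project onto a fixed basis of $\lgo/\ggo$.
\item[(c)] The brackets $\mu_k$ of $(M,\hat g_k,\lgo)$ in these frames converge.
\end{itemize}
\end{proposition}

The additional symmetries come from the classical structure of transitive groups
of Euclidean motions (compare \cite{Mil76} for trivial isotropy).

\begin{lemma}\label{lem_flat}
Let $\nu$ be a bracket on $\kg\oplus\RR^n$ with $|\nu|\ne0$ and $g_\nu$ flat near
$0$. Then there is $X\in\RR^n$ with $[\kg,X]=0$ such that $\ad_\nu X$ acts on
$\RR^n$ by a matrix $A\in\sog(n)\setminus\kg$.
\end{lemma}

\begin{proof}
Regard the Lie algebra of $\nu$ as a transitive subalgebra
$\ag\subset\sog(n)\ltimes\RR^n$ with isotropy $\kg$ at $0$, and let $V$ be its
ideal of translations. The quotient $\ag/V$ embeds in $\sog(n)$, so it is the sum
of a compact semisimple and an abelian ideal. It acts transitively by Euclidean
motions on $\RR^n/V$. The semisimple ideal generates a compact normal subgroup,
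which has a fixed point and therefore acts trivially. The Killing fields induced
on $\RR^n/V$ thus commute. By transitivity they have constant length, so they are
translations. In other words, the linear parts of all elements of $\ag$ vanish on
$V^\perp$.

Write $\ag=V\oplus\cg$ with $\cg=\{(A,w)\in\ag:w\in V^\perp\}$. Then
$[\cg,\cg]\subset\kg\subset\cg$. The abelian ideal $V$ lies in the kernel of
$\kf$, and $\kf(X,X)\le-\|A\|^2<0$ for $0\ne X=(A,w)\in\cg$. The $\kf$-orthogonal
complement $\bg$ of $\kg$ in $\cg$ is an ideal of $\cg$, so
$[\bg,\cg]\subset\bg\cap\kg=0$. The $\kf$-orthogonal complement of $\kg$ in $\ag$
is $V\oplus\bg$, and $\bg\ne0$ because $|\nu|\ne0$. Take $0\ne X=(A,w)\in\bg$.
Then $\ad X$ acts on $V\oplus\bg\simeq\RR^n$ by $A$. If $A\in\kg$, then
$w\in V\cap V^\perp=0$ and $X\in\kg\cap\bg=0$, which is absurd.
\end{proof}

The next lemma will make the enlarged algebra independent of $k$.

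\begin{lemma}\label{lem_finite}
Let $\ggo$ be a subalgebra of a Lie algebra $\lgo$, and let $\chi$ be a real
polynomial whose complex roots are simple. Then the set
\[
 \mathcal S=\{E\in\Der(\lgo):\ \chi(E)=0,\ \ [E,\Der(\lgo)]\subset\ad\ggo\}
\]
has finite image in the vector space $\Der(\lgo)/\ad\ggo$.
\end{lemma}

\begin{proof}
Being real algebraic, $\mathcal S$ is a finite union of connected smooth
manifolds \cite[Ch.~2]{BCR98}. So it suffices to show that $\dot E\in\ad\ggo$
along any smooth curve in $\mathcal S$. Differentiating $\chi(E)=0$ shows that
the diagonal blocks of $\dot E$ with respect to the complex eigenspaces of $E$
vanish. Thus $\dot E$ lies in the image of the operator $[E,\cdot\,]$ on
$\mathfrak{gl}(\lgo)$. This operator is semisimple and preserves $\Der(\lgo)$,
which contains $\dot E$. Hence $\dot E\in[E,\Der(\lgo)]\subset\ad\ggo$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sym}]
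Start with $\lgo=\ggo$ and $\hat g_k=g_k$. Any two invariant scalar products
differ by a linear map commuting with $\hg$, so there are frames for which all
assertions except (c) hold. Given any such data, let $\kg\subset\sog(n)$ be the
span of the matrices in (b). If a subsequence of $|\mu_k|$ is bounded, we are
done. Otherwise we construct new data of the same kind with larger $\dim\kg$.
This can happen only finitely often.

\emph{An approximate symmetry.} Let $c_k=|\mu_k|\to\infty$. The brackets $\nu_k$
of $c_k^2\hat g_k$ have size one, so we may assume that $\nu_k\to\nu$ with
$|\nu|=1$. In the corresponding exponential charts the metrics $c_k^2g_k$
converge uniformly to $g_\nu$, while their $\Rm$ and $\nabla\Rm$ tend to zero. By
Lemma~\ref{lem_C2}, with $f_k=0$, the metric $g_\nu$ is flat near $0$. Take $X$
and $A$ from Lemma~\ref{lem_flat}, and put
\[
 E=\ad_\nu X,\qquad T_k=\ad_{\nu_k}X .
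\]
Then $E$ is skew-symmetric and $T_k\to E$. Since $[\kg,X]=0$ for all these
brackets, $T_k$ vanishes on $\kg$, commutes with $\ad\kg$, and preserves the
$\kf$-orthogonal complement $\RR^n$ of $\kg$.

\emph{An exact symmetry.} Write $E=\sum\lambda\,\Pi_\lambda$ in terms of its
complex spectral projections. For large $k$ let $\Pi_{\lambda,k}$ be the spectral
projection of $T_k$ belonging to its eigenvalues near $\lambda$, so that
$\Pi_{\lambda,k}\to\Pi_\lambda$. Define the real endomorphisms
\[
 E_k=\sum_\lambda\lambda\,\Pi_{\lambda,k},\qquad
 P_k=\sum_\lambda\Pi_{\lambda,k}\Pi_\lambda .
\]
They commute with $\ad\kg$ and preserve $\RR^n$. Moreover $E_k\kg=0$,
$P_k\to\Id$ and $E_kP_k=P_kE$. As $T_k$ is a derivation of $\nu_k$, its
generalized eigenvalues add under this bracket. So for large $k$ the bracket of
the images of $\Pi_{\lambda,k}$ and $\Pi_{\lambda',k}$ lies in the image of
$\Pi_{\lambda+\lambda',k}$, and is zero if $\lambda+\lambda'$ is not an
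eigenvalue of $E$. Hence $E_k$ is a derivation of $\nu_k$.

Apply $P_k$ to the $k$-th frame, and let $\hat g_k'$ make the new frame
orthonormal. In this frame the $Z_{k,j}$ have the same matrices as before, and
$E_k$ has the matrix $A$. Thus $\hat g_k'$ is $L$-invariant, and
$\dist(g_k,\hat g'_k)\to0$. From now on we view $T_k$ and $E_k$ as derivations of
$\lgo$. The automorphisms of $L$ generated by $E_k$ fix the connected stabilizer
of $p$, so they act on $M$, and they preserve $\hat g_k'$. We get an isometric
action of the simply connected group of $\RR E_k\ltimes\lgo$, with isotropy
algebra $\RR E_k\oplus\hg_k$. It is almost effective since $A\notin\kg$.

\emph{Independence of $k$.} We claim that $E_k\in\mathcal S$, where $\chi$ is the
minimal polynomial of $E$. Clearly $\chi(E_k)=0$. By the Fitting decomposition of
$[T_k,\cdot\,]$ on $\Der(\lgo)$, each derivation is a sum $\delta_0+\delta_1$,
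where $\delta_0$ is killed by a power of $[T_k,\cdot\,]$ and
$\delta_1\in[T_k,\Der(\lgo)]$. The first summand preserves the generalized
eigenspaces of $T_k$, so it commutes with $E_k$. The second is inner because
$T_k$ is, say $\delta_1=\ad Y$. Then $[E_k,\delta_1]=\ad(E_kY)$, and
$E_kY\in T_k\lgo\subset[\lgo,\lgo]\subset\ggo$. This proves the claim.

By Lemma~\ref{lem_finite}, after passing to a subsequence and renumbering,
$E_k=E_1+\ad Y_k$ with $Y_k\in\ggo$. Put $\lgo'=\RR E_1\ltimes\lgo$, so that
$[\lgo',\lgo']\subset\ggo$. The identity of $\lgo$ extends to an isomorphism
$\RR E_k\ltimes\lgo\to\lgo'$ which sends $E_k$ to $Z_{k,m+1}:=E_1+Y_k$. This
vector has matrix $A$, and modulo $\ggo$ it does not depend on $k$. So $\lgo'$
and $\hat g'_k$ are the required new data, with $\kg$ replaced by
$\kg\oplus\RR A$.
\end{proof}


\section{The distance estimate}\label{sec_dist}

We now apply the optimal filtration of the enlarged algebra twice. At the limit
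bracket it gives a curvature estimate, and on $\mca$ it gives a Lipschitz
function that bounds the distance from below.

\begin{proof}[Proof of Theorem \ref{thm_static}]
Apply Proposition~\ref{prop_sym} and let $\mu=\lim\mu_k$. Let $q_k$ be the scalar
product on $\lgo$ given by the $k$-th identification $\lgo\simeq\kg\oplus\RR^n$.
Let $\ev_k:\lgo\to T_pM$ be evaluation at $p$ for the $k$-th action. Its kernel
is $\hg_k$, and its restriction to $\ggo$ does not depend on $k$.

Let $(F^r)$ be the optimal filtration of $\lgo$, with weights $d_i\ge0$. For
$r>0$, \eqref{eq_kernel} shows that $F^r$ lies in $\RR^n$ under each
identification. Hence $\ev_k$ embeds $(F^r,q_k)$ isometrically in
$(T_pM,\hat g_k)$. For $g\in\mca$ put
\[
 D_k(g)=\int_0^\infty\pi_r\,dr,\qquad \xi_k(g)=\tfrac12\Id-D_k(g),
\]
where $\pi_r$ is the $g$-orthogonal projection of $T_pM$ onto $\ev_kF^r$. The
non-zero eigenvalues of $D_k(g)$ are the non-zero weights. By
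Proposition~\ref{prop_filt}(a),
\begin{equation}\label{eq_rho}
 \|\xi_k(g)\|^2=\tfrac n4-\sum d_i^2=:\rho^2,\qquad \tr\xi_k(g)=2\rho^2 .
\end{equation}
Since $\dim\lgo\le n(n+1)/2$, only finitely many numbers $\rho\ge0$ arise in
dimension $n$. Let $\rca$ consist of these and $0$.

(i) Consider the functions
\[
 \Lambda_k:\mca\to\RR,\qquad \Lambda_k(g)=\tfrac14\log\det(g_0^{-1}g)
 -\int_0^\infty\log|\ev_k\omega_r|_g\,dr .
\]
In the direction $2g(A\,\cdot,\cdot)$ the derivative of
$\log|\ev_k\omega_r|_g$ is $\tr(A\pi_r)$, so that of $\Lambda_k$ is
$\la A,\xi_k(g)\ra$. By \eqref{eq_rho}, $\Lambda_k$ is $\rho$-Lipschitz and
$\Lambda_k(tg)=\Lambda_k(g)+\rho^2\log t$. Thus
\[
 \rho\,\dist(g_0,tg_k)\ge\rho^2\log t+\Lambda_k(g_k)-\Lambda_k(g_0).
\]
As (i) is trivial for $\rho=0$, it remains to bound $\Lambda_k(g_k)$ from below
and $\Lambda_k(g_0)$ from above. Below, $C$ denotes constants independent of $k$.

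Choose $X_1,\dots,X_n\in\ggo$ whose values at $p$ are $g_0$-orthonormal. By
Proposition~\ref{prop_sym}(b), the product
$Z_{k,1}\wedge\dots\wedge Z_{k,m}\wedge X_1\wedge\dots\wedge X_n$ is a fixed
non-zero multiple of $\omega_0$, and its $q_k$-length is a fixed multiple of
$\det(g_0^{-1}\hat g_k)^{1/2}$. Hence $\Lambda_k(\hat g_k)-\Lambda(q_k)$ does not
depend on $k$. Since the $\mu_k$ are bounded, Proposition~\ref{prop_filt}(b)
gives $\Lambda_k(\hat g_k)\ge-C$. By the Lipschitz bound, $\Lambda_k(g_k)\ge-C$.

For the upper bound we must show that the Jacobian of $\ev_k|_{F^r}$ is bounded
away from zero, for each of the finitely many spaces $F^r$, $r>0$. Here lengths
$|\cdot|$ are measured with the background scalar product and with $g_0$. Let
$Y\in F^r$, and let $W$ be the linear combination of the $X_i$ with
$\ev_kW=\ev_kY$. Then $Z=Y-W\in\hg_k$. By \eqref{eq_killing} and
\eqref{eq_kernel}, applied to the Killing form of $\lgo$,
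\[
 \|Z\|^2\le-\kf(Z,Z)=-\kf(W,W)\le C\,|\ev_kY|^2 .
\]
Now $Y\equiv Z$ modulo $\ggo$, so Proposition~\ref{prop_sym}(b) yields
\begin{equation}\label{eq_quot}
 |Y\bmod\ggo|\le C\,|\ev_kY| .
\end{equation}
On $V=F^r\cap\ggo$ the map $\ev_k$ is a fixed injection. Adding elements of $V$
to $Y$ does not change the left side of \eqref{eq_quot}, which is a norm on
$F^r/V$. So the induced maps $F^r/V\to T_pM/\ev_kV$ are uniformly bounded below.
The Jacobian in question is the product of the Jacobians on $V$ and on $F^r/V$.
Therefore $\Lambda_k(g_0)\le C$.

(ii) Since $[\lgo,\lgo]\subset\ggo$, the traces of $\ad W$ on $\lgo$ and on
$\ggo$ agree for $W\in\ggo$. So each action of $L$ defines the same function $f$
as that of $G$. In the exponential charts $\phi_k$ of the $\mu_k$ we thus have
$\phi_k^*g_k\to g_\mu$ uniformly and $f\circ\phi_k=f_{\mu_k}\to f_\mu$ smoothly.
Also $\Delta_{g_k}f$ is constant, being $G$-invariant. By Lemma~\ref{lem_C2},
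along a subsequence the limits $a$ and $b$ exist and equal $\|\Rics_\mu\|$ and
$-\tr\Rics_\mu$.

Express $D_k(\hat g_k)$ in the $k$-th frame and extend it by zero on $\kg$. Its
orthonormal eigenbases are adapted to $(F^r)$, hence admissible for $\mu_k$.
Along a subsequence they converge, and we obtain an endomorphism $D$ to which
Proposition~\ref{prop_curv} applies. On $\RR^n$ put $\xi=\frac12\Id-D$, so that
$\|\xi\|=\rho$. Then
\[
 0\le\la\Rics_\mu,D\ra=-\tfrac b2-\la\Rics_\mu,\xi\ra\le-\tfrac b2+\rho a .
\]

(iii) If $a\ge\rho$ and $b=2a^2$, then
\[
 \|\Rics_\mu+\xi\|^2+2\la\Rics_\mu,D\ra=a^2+\rho^2-b\le0 .
\]
Both terms on the left vanish, so the second part of Proposition~\ref{prop_curv}
applies to $g_\mu$. Finally, let $\lim\varphi_k^*g_k$ be any local limit. For a
small fixed radius, the balls around $0$ for $\varphi_k^*g_k$ and for
$\phi_k^*g_k$ are isometric: by homogeneity, both are isometric to the pull-back
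of $g_k$ by the Riemannian exponential map at $p$. The two smooth limits are
therefore isometric near $0$.
\end{proof}

\begin{example}
For left-invariant metrics on the universal cover of $\mathrm{SL}(2,\RR)$, the
optimal weights of $\ggo$ vanish, which gives $\rho^2=\frac34$. Along the Ricci
flow, however, algebraic collapse occurs. The enlarged algebra is
$\mathfrak{sl}(2,\RR)\oplus\RR$, with weights $(0,0,0,\frac12)$ and
$\rho^2=\frac12$. Accordingly $\xi$ has eigenvalues $\frac12,\frac12,0$, in
agreement with the known limit $H^2\times\RR$ \cite{Lot07}.
\end{example}


\section{Convergence of the blow-downs}\label{sec_conv}

Before deducing Theorem~\ref{thm_main} we state the remaining facts that we
quote.

An immortal homogeneous Ricci flow satisfies $\|\Rm(g(t))\|\le C/t$; see
\cite{Boh15} or \cite[Corollary 2]{BLS19}. By Shi's estimates \cite{Shi89}, every
covariant derivative of the curvature of $t^{-1}g(t)$ is then bounded uniformly
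in $t$. Consequently every sequence of blow-downs has a subsequence converging,
in the sense explained in the introduction, to a Ricci flow defined for $t>0$
\cite{Ham95}, \cite{Gli03}, \cite{Lot07}.

By the Tarski--Seidenberg theorem, the supremum of a semi-algebraic function over
a semi-algebraic family of sets is a semi-algebraic function of the parameter,
wherever it is finite. A semi-algebraic function of $t$ that tends to zero as
$t\to\infty$ is $O(t^{-\alpha})$ for some $\alpha>0$. For both facts see
\cite[Ch.~2]{BCR98}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Only the local geometry of the limit has to be identified, so we may assume that
$M$ is simply connected. Complete Ricci flows of bounded curvature are determined
by their initial metric \cite{CZ06}. Hence $g(t)\in\mca$ for all $t$, where $G$
is the universal cover of the identity component of the isometry group of $g(0)$.

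Let $g^\star(t)$ be the corresponding solution of \eqref{eq_flow}, which is
isometric to $g(t)$, and let $g_0=g^\star(1)$. For $t=e^\tau\ge1$ put
\[
 \gamma(\tau)=g^\star(t),\qquad a(\tau)=t\,\|\Rics(g^\star(t))\|,\qquad
 b(\tau)=-t\,\scals(g^\star(t)).
\]
The metrics $e^{-\tau}\gamma(\tau)$ satisfy $\|\Rm\|+\|\nabla\Rm\|\le C_0$ for
some $C_0$, so $a$ and $b$ are bounded by Theorem~\ref{thm_static}(ii). The curve
$\gamma$ has speed $a$, and $b'=b-2a^2$ by \eqref{eq_scal}.

Let $\rho_*$ be the largest element of $\rca$ such that
\begin{equation}\label{eq_rhostar}
 \limsup_{\tau\to\infty}\big(\dist(g_0,\gamma(\tau))-\rho_*\tau\big)>-\infty .
\end{equation}
It exists because $0\in\rca$. Whenever Theorem~\ref{thm_static} is applied to
metrics $e^{-\tau_k}\gamma(\tau_k)$ with $\tau_k\to\infty$, part (i) shows that
$\rho\le\rho_*$. Put $u=2\rho_*a-b$. Then $-b'=2a(a-\rho_*)+u$, and hence
\begin{equation}\label{eq_energy}
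 \int_0^T\big(2a(a-\rho_*)+u\big)\,d\tau\le C\qquad\text{for all }T\ge0 .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{We have
$\dist(g_0,\gamma(T))\le(\rho_*+o(1))\,T$.}

By Theorem~\ref{thm_static}(ii) and $\rho\le\rho_*$, we have
$\liminf_{\tau\to\infty}u\ge0$. Let $\bar a$ be the mean of $a$ over $[0,T]$.
Then \eqref{eq_energy} and the Cauchy--Schwarz inequality give
$\bar a^2\le\rho_*\bar a+o(1)$, so $\bar a\le\rho_*+o(1)$. The length of
$\gamma|_{[0,T]}$ is $\bar aT$.

\smallskip
\noindent\textbf{Step 2.} \emph{We have $u(\tau)\ge-Ce^{-\alpha\tau}$ for some
$\alpha>0$.}

Choose $\rho_*<\rho_1<\rho_2$ such that $(\rho_*,\rho_2]$ does not meet $\rca$.
Choose a finite set $Q\subset\QQ^n$ such that the polytope
$\{x:\la w,x\ra\le1\text{ for all }w\in Q\}$ lies between the balls of radii
$\rho_1$ and $\rho_2$ around $0$. For $t>1$ let $\mathcal Z_t$ be the set of
$g\in\mca$ with
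\[
 \|\Rm\|+\|\nabla\Rm\|\le C_0\qquad\text{and}\qquad
 \prod_i\lambda_i^{w_i/2}\le t\quad\text{for all }w\in Q,
\]
where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $tg$ with respect to
$g_0$. The second condition holds if $\dist(g_0,tg)\le\rho_1\log t$, and it
implies $\dist(g_0,tg)\le\rho_2\log t$. Define
\[
 \epsilon(t)=\sup\Big(\{0\}\cup
 \big\{-\scals(g)-2\rho_*\|\Rics(g)\|:\ g\in\mathcal Z_t\big\}\Big).
\]
Apply Theorem~\ref{thm_static} to any sequence $g_k\in\mathcal Z_{t_k}$ with
$t_k\to\infty$. Part (i) gives $\rho\le\rho_2$, and so $\rho\le\rho_*$. Part (ii)
then shows that $\epsilon(t)\to0$ as $t\to\infty$.

The functions $\|\Rm\|^2$, $\|\nabla\Rm\|^2$, $\|\Rics\|^2$ and $\scals$ are
rational on $\mca$, the $\lambda_i$ are semi-algebraic, and the exponents $w_i/2$
are rational numbers. So $\epsilon$ is semi-algebraic for large $t$, and
$\epsilon(t)=O(t^{-\alpha})$. By Step~1, for large $\tau$ the metric
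$e^{-\tau}\gamma(\tau)$ belongs to $\mathcal Z_{e^\tau}$. Thus
$u(\tau)\ge-\epsilon(e^\tau)$.

\smallskip
\noindent\textbf{Step 3.} \emph{We have
$\int_0^\infty\big((a-\rho_*)^2+|u|\big)\,d\tau<\infty$.}

Write $a(a-\rho_*)=(a-\rho_*)^2+\rho_*(a-\rho_*)$ in \eqref{eq_energy}. Since
length is at least distance, we obtain
\[
 \int_0^T\big(2(a-\rho_*)^2+u\big)\,d\tau
 \le C-2\rho_*\big(\dist(g_0,\gamma(T))-\rho_*T\big).
\]
By \eqref{eq_rhostar} the right side is bounded above along some sequence
$T\to\infty$. The negative part of $u$ is integrable by Step~2, and the claim
follows.

\smallskip
\noindent\textbf{Step 4.} \emph{Every limit of blow-downs is locally a soliton
flow.}

Let $s_k\to\infty$, and pass to a subsequence along which the pulled-back
blow-downs converge to $(g_\infty(t))_{t>0}$ on a ball around $0\in\RR^n$. By
Step~3 there are $t_k\in[s_k,2s_k]$ with $a(\log t_k)\to\rho_*$ and
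$u(\log t_k)\to0$. Then $b(\log t_k)\to2\rho_*^2$. We may assume that
$t_k/s_k\to t_*\in[1,2]$, so that $t_*^{-1}g_\infty(t_*)$ is a local limit of the
metrics $t_k^{-1}g^\star(t_k)$. Since $\rho\le\rho_*$,
Theorem~\ref{thm_static}(iii) applies to these metrics. After rescaling the
soliton flow $(\bar M,\bar g(t))$ parabolically, we can therefore identify a
neighborhood $U$ of $0$ with an open subset of $\bar M$ in such a way that
$g_\infty(t_*)=\bar g(t_*)$ on $U$.

It remains to see that the two flows agree at all times. Let $x$ be a point of
the ball. An element of $G$ taking $p$ to the image of $x$ in $M$ lifts to a map
sending $0$ to $x$ which preserves the $k$-th pulled-back flow. It is defined on
a neighborhood of $0$ independent of $k$. By the Arzel\`a--Ascoli theorem we get
a local diffeomorphism $\sigma_x$ with $\sigma_x(0)=x$ which preserves every
$g_\infty(t)$.

For $x\in U$ the germ of $\sigma_x$ extends to an isometry of
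$(\bar M,\bar g(t_*))$, because this manifold is complete, simply connected and
analytic \cite[Ch.~VI, Corollary 6.4]{KN63}. The extension preserves every
$\bar g(t)$. Indeed, $\bar g(t)$ solves an ordinary differential equation on a
space of homogeneous metrics, and this equation is tangent to the linear subspace
of tensors fixed by all isometries of $\bar g(t_*)$.

Both flows thus lie in the space $\mathcal V$ of smooth symmetric $2$-tensors $h$
on $U$ such that, for each $x\in U$, we have $\sigma_x^*h=h$ near $0$. Such a
tensor is determined by its value at $0$, so $\mathcal V$ is finite-dimensional.
The Ricci tensor maps the metrics in $\mathcal V$ smoothly into $\mathcal V$. By
uniqueness for ordinary differential equations, $g_\infty(t)=\bar g(t)$ on $U$
for all $t>0$. The maps $\sigma_x$ carry this conclusion to every point of the
ball.
\end{proof}


\end{document}
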